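\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\X}{\mathcal{X}}
\newcommand{\gH}{\nabla_{\mathbb H}}

\begin{document}

\title{A Short Proof of Compactness for Critical Sub-Elliptic Equations with Potential on the Heisenberg Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the compactness theorem of Qiang, Tang, Zhang and Zhou for a critical sub-elliptic equation with nonnegative potential on the Heisenberg group, in all dimensions. We follow a single bubble, essentially the highest in its neighborhood, and apply one Pohozaev identity at the first radius where the solution stops decaying like that bubble. Isolated simple blow-up points, separation of bubbles and the linearized equation are not needed. The same argument gives the rates at which the potential and its sub-Laplacian vanish at a blow-up point.
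\end{abstract}

\section{Introduction}

Let $\Hn$ be the Heisenberg group, $Q=2n+2$ its homogeneous dimension, $\Delta=\Delta_{\Hn}$ its sub-Laplacian, and $D_r$ the Kor\'anyi ball of radius $r$ about the origin. We study nonnegative solutions of
\begin{equation}\label{eq}
-\Delta u=au+u^p\quad\text{in }D_3,\qquad p=\frac{Q+2}{Q-2}=1+\frac2n,
\end{equation}
where the potential $a$ is nonnegative.

The model for such problems is the Yamabe equation on a closed Riemannian manifold. Schoen \cite{S} proved compactness of its solutions on locally conformally flat manifolds other than the sphere. After work of Li-Zhu \cite{LZhu}, Druet \cite{D}, Marques \cite{M} and Li-Zhang \cite{LZ}, Khuri-Marques-Schoen \cite{KMS} reached dimension $24$. Brendle \cite{B} and Brendle-Marques \cite{BM} found counterexamples in all higher dimensions.

Potentials other than the scalar curvature were already treated in \cite{LZhu,D}. For nonnegative potentials with non-degenerate zeros, local bounds were obtained by Niu-Peng-Xiong \cite{NPX} for fractional equations and by Niu-Tang-Zhou \cite{NTZ} for equations of higher order. In CR geometry, compactness has been studied for the Yamabe problem by Afeltra \cite{A} and for the Nirenberg problem by Qiang-Tang-Wang \cite{QTW}. The two theorems below are due to Qiang-Tang-Zhang-Zhou \cite{QTZZ}, and our purpose is to simplify their proofs. The first is the compactness theorem.

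\begin{theorem}\label{thm1}
Let $a\ge0$ be smooth with $\|a\|_{C^4(D_3)}\le A_0$, and let $0<\alpha<1$. Assume that
\begin{itemize}
\item[$(i)$] $a>0$ in $D_2$, or
\item[$(ii)$] $n\ge2$ and $\Delta a>0$ on $\{a=0\}\cap D_2$.
\end{itemize}
Then every nonnegative solution $u\in C^2(D_3)$ of \eqref{eq} satisfies
\[
\|u\|_{\Gamma^{2,\alpha}(D_1)}\le C .
\]
Here $C$ depends only on $n,\alpha,A_0$ and a positive lower bound $\gamma$ on $\overline{D_{3/2}}$ for $a$ in case $(i)$, and for $\max\{a,\Delta a\}$ in case $(ii)$.
\end{theorem}

Such a $\gamma$ exists in both cases by continuity. In case $(i)$, any positive lower bound for $a$ in $D_2$ will do. In case $(ii)$, the statement in \cite{QTZZ} lists $\inf_{\{a=0\}\cap D_2}\Delta a$ in place of $\gamma$. This has to be corrected: Remark \ref{rem} shows that this infimum does not control $C$. Compare the hypothesis on $\{a<d\}$ in \cite[Proposition 7.2]{QTZZ}.

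As in \cite{QTZZ}, we take as known that positive entire solutions of $-\Delta V=V^p$ are Jerison-Lee bubbles (Theorem \ref{class}). For $n\ge3$ this rests on the recent preprints \cite{Li,LLM}. The only other results we use are classical facts about the linear operator $\Delta$.

The second theorem describes the potential at a blow-up point.

\begin{theorem}\label{thm2}
Let $n\ge2$, and let $u_i\in C^2(D_3)$ be nonnegative solutions of \eqref{eq} with potentials $a_i\ge0$, where $\|a_i\|_{C^4(D_3)}\le A_0$ and $a_i\to a$ in $C^4(D_3)$. Assume that $\Delta a_i\ge0$ on $\{a_i<\varepsilon\}\cap D_2$ for a fixed $\varepsilon>0$. If $\xi_i\to\bar\xi\in D_1$ and $u_i(\xi_i)\to\infty$, then $a(\bar\xi)=\Delta a(\bar\xi)=0$. Moreover, the following hold for large $i$.
\begin{itemize}
\item[$(i)$] If $n=2$, there are points $\xi_i'\to\bar\xi$ with $u_i(\xi_i')\to\infty$ and
\[
a_i(\xi_i')u_i(\xi_i')+\Delta a_i(\xi_i')\ln u_i(\xi_i')\le C(A_0).
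\]
\item[$(ii)$] If $n\ge3$, $\xi_i$ is a local maximum point of $u_i$, and $u_i\le Ku_i(\xi_i)$ in $D_{\bar d}(\xi_i)$ for fixed $K,\bar d>0$, then
\[
a_i(\xi_i)u_i(\xi_i)^{2/n}+\Delta a_i(\xi_i)\le C(n,A_0,K)
\begin{cases}u_i(\xi_i)^{-2/n}\ln u_i(\xi_i),&n=3,\\ u_i(\xi_i)^{-2/n},&n\ge4.\end{cases}
\]
\end{itemize}
\end{theorem}

The proof in \cite{QTZZ} follows Schoen's scheme. It establishes a B\^ocher theorem, constructs barriers at isolated simple blow-up points, and refines the convergence to the bubble through the linearized equation. It then shows that isolated points are simple and that distinct ones stay apart. Two observations replace all of these steps.

First, we choose a blow-up point whose height dominates the solution on a ball much larger than the bubble. A bubble of height $M$ has mass $\int u^p$ of order $1/M$, so no much lighter bubble can hide in this ball. Any failure of the expected decay therefore makes a definite positive contribution to the regular part of the solution at the center. The Pohozaev identity bounds this regular part from above, and so one inequality excludes both slow decay and clustering.

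Second, a nonnegative potential has odd Taylor terms controlled by its even ones. For this reason, convergence to the bubble is needed without any rate.

Several ingredients are borrowed. The weighted choice of points and the use of the sign of the regular part go back to Schoen; see also \cite{PQS} for the former. Our stopping radius is a variant of Druet's range of influence of a bubble \cite{D}. Chen-Lin \cite{CL} and Li-Zhang \cite{LZ} obtained decay around a point of dominant height by moving planes and spheres; here the Pohozaev identity takes the place of reflection. Pohozaev identities for Green potentials appear in \cite{JLX,NTZ}. For entire solutions without potential, the isolation of bubbles is a step in \cite{Li}. According to \cite{Li}, the argument of \cite{LLM}, which we have not seen, also exploits dilations. From these two works we use only the classification.

The paper is arranged as follows. Section \ref{s2} collects notation and linear estimates, and Section \ref{s3} contains the Pohozaev identity. The main estimate is proved in Section \ref{s4} and applied to the potential in Section \ref{s5}. Section \ref{s6} concludes the proofs.

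\section{Preliminaries}\label{s2}

We write points of $\Hn$ as $\xi=(z,t)$ with $z=(x,y)\in\mathbb R^{2n}$. The group law and the dilations are
\[
(\hat z,\hat t)\circ(z,t)=\big(\hat z+z,\ \hat t+t+2(x\cdot\hat y-y\cdot\hat x)\big),\qquad
\delta_\lambda(z,t)=(\lambda z,\lambda^2t).
\]
The norm $\|\xi\|=(|z|^4+t^2)^{1/4}$ defines a metric $d(\xi,\eta)=\|\eta^{-1}\circ\xi\|$ (see \cite{Cy}), with balls $D_r(\eta)$. With $X_j=\partial_{x_j}+2y_j\partial_t$ and $Y_j=\partial_{y_j}-2x_j\partial_t$, we have
\[
\Delta=\sum_{j=1}^n(X_j^2+Y_j^2),\qquad \gH=(X_1,\dots,X_n,Y_1,\dots,Y_n).
\]
The Euclidean gradient is denoted by $\nabla$. Integrals are taken with respect to Lebesgue measure, and homogeneity refers to $\delta_\lambda$. We also set
\[
\X=x\cdot\partial_x+y\cdot\partial_y+2t\partial_t,\qquad Z=\X+n .
\]
The field $\X$ generates the dilations and has divergence $Q$.

The fundamental solution of $-\Delta$ is $G=c_n\|\xi\|^{-2n}$ (see \cite{F1}), and we write $G*f(\xi)=\int G(\eta^{-1}\circ\xi)f(\eta)\,d\eta$. Harmonic and superharmonic refer to $\Delta$. We use three classical facts.
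\begin{itemize}
\item (Maximum principle \cite{Bony}.) A $C^2$ superharmonic function on a domain is constant if it attains its infimum at an interior point.
\item (Harnack inequality \cite{Bony}.) A nonnegative harmonic function $H$ in $D_2$ satisfies $H\le CH(0)$ in $D_{3/2}$.
\item (Interior estimates \cite{FS,F2}; see also \cite[Theorem 2.3]{A}.) For balls $D'\Subset D$ and $0<\alpha<1$, the Folland-Stein H\"older norms satisfy
\begin{equation}\label{int}
\begin{aligned}
\|u\|_{\Gamma^{1,\alpha}(D')}&\le C\big(\|u\|_{L^\infty(D)}+\|\Delta u\|_{L^\infty(D)}\big),\\
\|u\|_{\Gamma^{2,\alpha}(D')}&\le C\big(\|u\|_{L^\infty(D)}+\|\Delta u\|_{\Gamma^{0,\alpha}(D)}\big),
\end{aligned}
\end{equation}
and likewise at higher orders.
\end{itemize}
Since $[X_1,Y_1]=-4\partial_t$, the $\Gamma^{2,\alpha}$ norm controls $\nabla u$ and its modulus of continuity.

The standard bubble is
\[
\Lambda(z,t)=\Big[\Big(1+\frac{|z|^2}{4n^2}\Big)^2+\Big(\frac{t}{4n^2}\Big)^2\Big]^{-n/2}.
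\]
It is even in $z$ and comparable to $(1+\|\xi\|)^{-2n}$. Its only critical point is the origin, where $\Lambda=1$.

\begin{theorem}\label{class}
Every positive $C^2$ solution of $-\Delta V=V^p$ in $\Hn$ has the form $V(\xi)=\lambda^n\Lambda(\delta_\lambda(\xi_0^{-1}\circ\xi))$ with $\lambda>0$ and $\xi_0\in\Hn$.
\end{theorem}

Jerison-Lee \cite{JL} proved this for finite energy. The case $n=1$ is due to Catino-Li-Monticelli-Roncoroni \cite{CLMR}, and the case $n\ge2$ to Li \cite[Theorem 1.1]{Li} and, independently, Li-Liu-Ma \cite{LLM}. We need it only for bounded $V$, for which the case $n=2$ is in Flynn-V\'etois \cite{FV}.

\begin{lemma}\label{comp}
Let $h\ge0$ be superharmonic near $\overline{D_S(\eta)}$, and let $s>0$. Then
\[
h(\xi)\ge\frac34\Big(\frac{s}{d(\xi,\eta)}\Big)^{2n}\min_{\partial D_s(\eta)}h\qquad\text{for }s\le d(\xi,\eta)\le S/2 .
\]
\end{lemma}

\begin{proof}
On $D_S(\eta)\setminus D_s(\eta)$, compare $h$ with the harmonic function
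$s^{2n}\big(d(\xi,\eta)^{-2n}-S^{-2n}\big)\min_{\partial D_s(\eta)}h$.
\end{proof}

\begin{lemma}\label{grad}
Let $h\in C^2(\overline{D_{2s}})$ be nonnegative with $\Delta h\in C^1$, and suppose that $s^2|\Delta h|+s^3|\gH\Delta h|\le N$ in $D_{2s}$. Then
\[
|Zh(\xi)-nh(0)|\le C\,\frac{\|\xi\|}{s}\,(h(0)+N)\qquad\text{in }D_s .
\]
\end{lemma}

\begin{proof}
By scaling, let $s=1$. The function $\phi=G*(\mathbf 1_{D_2}\Delta h)$ satisfies $|\phi|\le CN$, and $h+\phi+CN$ is nonnegative and harmonic in $D_2$. The Harnack inequality gives $h\le C(h(0)+N)$ in $D_{3/2}$. By \eqref{int}, $|\nabla h|\le C(h(0)+N)$ in the convex set $D_1$. The lemma follows, since the Euclidean length of $\xi\in D_1$ is at most $C\|\xi\|$.
\end{proof}

\begin{lemma}\label{select}
Let $u$ be positive and continuous on $\overline{D_S(\zeta)}$, and let $\theta>0$. There is a ball $D_s(\eta)\subset D_S(\zeta)$ with $s\le S$ such that $s^\theta u(\eta)\ge S^\theta u(\zeta)$ and
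\[
u(\xi)\le\Big(1-\frac{d(\xi,\eta)}s\Big)^{-\theta}u(\eta)\qquad\text{in }D_s(\eta).
\]
In particular $u(\eta)\ge u(\zeta)$.
\end{lemma}

\begin{proof}
Let $\eta$ maximize $(S-d(\xi,\zeta))^\theta u(\xi)$, put $s=S-d(\eta,\zeta)$, and use the triangle inequality.
\end{proof}

\section{Pohozaev identity}\label{s3}

We use the following form, with a cutoff, of the identity of Garofalo-Lanconelli \cite{GL}.

\begin{proposition}\label{poh}
Let $v,b\in C^2(\Omega)$ satisfy $v>0$ and $-\Delta v=bv+v^p$ in an open set $\Omega$. For $\chi\in C_c^\infty(\Omega)$, put $f=\chi(bv+v^p)$ and $w=G*f$. Then
\[
\int f\,Z(v-w)=-\int\chi\Big(b+\frac12\X b\Big)v^2-\int\Big(\frac{bv^2}2+\frac{v^{p+1}}{p+1}\Big)\X\chi .
\]
\end{proposition}

\begin{proof}
Integration by parts, with $\operatorname{div}\X=Q$ and $Q/(p+1)=n$, shows that $\int fZv$ equals the right-hand side. It remains to see that $\int fZw=0$.

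The symmetric quadratic form $\int f\,(G*f)$ is unchanged when $f$ is replaced by $\lambda^{n+2}f\circ\delta_\lambda$. Differentiating at $\lambda=1$ and integrating by parts gives
\[
0=\int w\big(\X f+(n+2)f\big)=-\int f(\X w+nw).\qedhere
\]
\end{proof}

\section{Analysis of Dominant Blow Up Points}\label{s4}

In this section and the next, $u_i\in C^2(D_3)$ are positive solutions of \eqref{eq} with potentials $a_i\ge0$ satisfying $\|a_i\|_{C^4(D_3)}\le A_0$. Given $\xi_i\in D_2$ with $u_i(\xi_i)\to\infty$, we drop the index $i$ and write
\[
\mu=u_i(\xi_i)^{-1/n},\quad R=\mu^{-3/4},\quad
v(\xi)=\mu^nu_i(\xi_i\circ\delta_\mu\xi),\quad b(\xi)=\mu^2a_i(\xi_i\circ\delta_\mu\xi).
\]
Then $v(0)=1$, $\mu R\to0$, and
\[
-\Delta v=bv+v^p\quad\text{in a neighborhood of }\overline{D_{1/\mu}}.
\]

\begin{definition}
The sequence $\xi_i$ is \emph{dominant}, with constant $K$, if $v\le K$ in $D_{2R}$ for large $i$ and $v\to\Lambda$ locally uniformly in $\Hn$.
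\end{definition}

All estimates below are for large $i$, and $o(\cdot)$ refers to $i\to\infty$. The positive constants $c,C$ depend only on $n$, $A_0$ and $K$, except in arguments by contradiction, where they may depend on the sequence.

\begin{lemma}\label{exist}
$(i)$ If $\zeta_i\in D_{3/2}$ and $u_i(\zeta_i)\to\infty$, there is a dominant sequence $\xi_i$ with $K=2$ and $d(\xi_i,\zeta_i)\to0$.

$(ii)$ Points $\xi_i$ as in Theorem \ref{thm2}$(ii)$ form a dominant sequence with constant $K$.
\end{lemma}

\begin{proof}
For $(i)$, apply Lemma \ref{select} to $u_i$ with $\zeta=\zeta_i$, $\theta=4n$ and $S=u_i(\zeta_i)^{-1/(8n)}\to0$, and call the selected point $\xi_i$. Then $s^{4n}\mu^{-n}\ge u_i(\zeta_i)^{1/2}\to\infty$, that is, $\mu R=\mu^{1/4}=o(s)$. Hence $v\le1+o(1)$ in $D_{2R}$. For $(ii)$, we have $v\le K$ in $D_{2R}$ and $\nabla v(0)=0$.

In both cases, by \eqref{int}, every subsequence of $v$ has a further subsequence converging in $C^1_{\rm loc}$ to an entire solution $V$ of $-\Delta V=V^p$ with $V(0)=1$. Lemma \ref{comp}, applied to $v$, shows that $V$ is positive, and so it is smooth. The origin is a critical point of $V$, being a maximum point in case $(i)$. Theorem \ref{class} gives $V=\Lambda$.
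\end{proof}

Fix $\chi_0\in C_c^\infty(D_{1/4})$ with $0\le\chi_0\le1$ and $\chi_0=1$ in $D_{1/8}$. For $0<r\le R$, put
\[
\chi=\chi_0\circ\delta_{1/r},\qquad
I=\int\chi\Big(b+\frac12\X b\Big)v^2,\qquad
\beta=\sup_{D_r}\big(b+r|\gH b|\big).
\]
Note that $\beta\le C\mu^2$. The next proposition is the heart of the proof.

\begin{proposition}\label{main}
Let $\xi_i$ be dominant. There are radii $r\le R$ with $r\to\infty$ such that
\begin{gather}
c(1+\|\xi\|)^{-2n}\le v(\xi)\le C(1+\|\xi\|)^{-2n}\quad\text{in }D_r,\label{two}\\
I\le C\big(\mu^{2n}+\beta r^{2-2n}+r^{-2n-2}\big),\label{upper}\\
I\le-c\,r^{-2n}\quad\text{whenever }r<R.\label{neg}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: the radius.} Let $m=\int\Lambda^p<\infty$, and fix $A=A(n)$ with
\[
A>\sup\|\xi\|^{2n}\Lambda(\xi),\qquad A\ge8\cdot4^nc_nm .
\]
Let $r$ be the largest number in $(0,R]$ such that $\|\xi\|^{2n}v(\xi)\le A$ in $D_r$. Since $v\to\Lambda$, we have $r\to\infty$. The upper bound in \eqref{two} follows from this choice and $v\le K$. The lower bound is Lemma \ref{comp} with $s=1$ and $S=1/\mu$.

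\medskip
\emph{Step 2: the regular part is small.} Put $F=bv+v^p$, $f=\chi F$ and $w=G*f$. From \eqref{two}, $b\le C\mu^2$ and $\mu r\to0$, we get $\int\chi bv\le C\mu^2r^2\to0$. Hence, using dominated convergence for $\chi v^p$,
\begin{equation}\label{mass}
\int f\to m,\qquad\int\|\xi\|f\le C+C\mu^2r^3=o(r).
\end{equation}
As $f$ is supported in $D_{r/4}$,
\begin{equation}\label{w}
0\le w(\xi)\le2c_nm\,(\|\xi\|-r/4)^{-2n}\qquad\text{for }\|\xi\|>r/4 .
\end{equation}
In particular $\omega:=\max_{\partial D_{1/\mu}}w\le C\mu^{2n}$. Define
\[
h=v-w+\omega .
\]
Then $-\Delta h=(1-\chi)F\ge0$ in $D_{1/\mu}$ and $h>0$ on $\partial D_{1/\mu}$, so $h\ge0$ in $D_{1/\mu}$.

Let $E=\beta r^{2-2n}+r^{-2n-2}$, and note that $\mu^{2n}+E=o(r^{-2n})$. In $D_r\setminus D_{r/16}$ we have $v\le Cr^{-2n}$ and $F\le Cr^{-2}E\le Cr^{-2n-2}$. By \eqref{int} at scale $r$, it follows that $|\gH v|\le Cr^{-2n-1}$ in $D_{r/2}\setminus D_{r/8}$. Since $\Delta h=0$ in $D_{r/8}$, we obtain
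\[
r^2|\Delta h|+r^3|\gH\Delta h|\le CE\qquad\text{in }D_{r/2}.
\]
Lemma \ref{grad} with $s=r/4$ and \eqref{mass} now give
\[
\int fZh\ge nm\,h(0)-o(1)\big(h(0)+E\big).
\]
On the other hand, $Zh=Z(v-w)+n\omega$, and $\X\chi$ is bounded and supported in $D_{r/4}\setminus D_{r/8}$. So Proposition \ref{poh} and \eqref{two} give
\[
\int fZh\le-I+CE+C\mu^{2n}.
\]
Therefore
\begin{equation}\label{key}
c\,h(0)+I\le C(\mu^{2n}+E).
\end{equation}
Since $h(0)\ge0$, this proves \eqref{upper}.

\medskip
\emph{Step 3: if $r<R$, the regular part is large.} Suppose $r<R$. Then $v(\zeta)=Ar^{-2n}$ at some $\zeta\in\partial D_r$. Apply Lemma \ref{select} to $v$ in $D_{r/4}(\zeta)\subset D_{2R}$ with $\theta=2n$, and put $M=v(\eta)$. We have
\[
Ar^{-2n}\le M\le K,\qquad s^{2n}M\ge4^{-2n}A .
\]
Let $\lambda=\frac18(A/M)^{1/(2n)}$, so that $\lambda\le s/2\le r/8$. In $D_\lambda(\eta)$ we have $v\le4^nM$, and hence
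\[
\lambda^2|\Delta v|\le C\big(\mu^2r^2+M^{1/n}\big)M\le CM .
\]
The last inequality is where the height bound $M\le K$ is essential. By \eqref{int} at scale $\lambda$, we get $v\ge M/2$ on $\overline{D_{c\lambda}(\eta)}$ for a small constant $c$.

By \eqref{w} and the choice of $A$, we also have $w\le\frac14Ar^{-2n}\le M/4$ in $D_{r/4}(\zeta)$. Thus $h\ge M/4$ on $\overline{D_{c\lambda}(\eta)}$. Since $\frac34r\le\|\eta\|\le\frac54r$ and $\overline{D_{3r}(\eta)}\subset D_{1/\mu}$, Lemma \ref{comp} with $S=3r$ yields
\[
h(0)\ge cM\lambda^{2n}r^{-2n}\ge c\,r^{-2n}.
\]
The right-hand side of \eqref{key} is $o(r^{-2n})$, so \eqref{neg} follows.
\end{proof}

\section{Local results}\label{s5}

Let $\xi_i$ be dominant, and let $r$ be given by Proposition \ref{main}. Put
\[
\tilde a(\xi)=a_i(\xi_i\circ\xi),\qquad\sigma=a_i(\xi_i)=\tilde a(0),\qquad\kappa=\Delta a_i(\xi_i)=\Delta\tilde a(0).
\]
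Then $\tilde a\ge0$, $\|\tilde a\|_{C^4(D_1)}\le C$, and
\[
\mu^{-2}I=\int\chi v^2\,\Big(\tilde a+\frac12\X\tilde a\Big)(\delta_\mu\xi)\,d\xi,\qquad
\mu^{-2}\beta=\sup_{D_{\mu r}}\big(\tilde a+\mu r|\gH\tilde a|\big).
\]
For $0\le j\le4$, let $L_j=\int_{D_r}\|\xi\|^j(1+\|\xi\|)^{-4n}$. This is comparable to $1$ if $j<2n-2$, to $\ln r$ if $j=2n-2$, and to $r^{j+2-2n}$ if $j>2n-2$.

Let $P$ be continuous and homogeneous of degree $j$, and write $[P]=\sup_{D_1}|P|$. Then \eqref{two} and polar coordinates give
\begin{equation}\label{hom}
\Big|\int\chi v^2P\Big|\le CL_j[P],\qquad\text{and}\qquad\int\chi v^2P\ge cL_j\int_{D_1}P\quad\text{if }P\ge0 .
\end{equation}
If $P$ is a polynomial that is odd in $z$, and $j<2n-2$, then $\int\Lambda^2P=0$. Dominated convergence, applied to each monomial, shows that in this case
\begin{equation}\label{odd}
\int\chi v^2P=o(1)[P].
\end{equation}

\begin{proposition}\label{vanish}
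We have $\sigma\to0$. If $n\ge2$, then also $\kappa\to0$.
\end{proposition}

\begin{proof}
Suppose that $\sigma\ge c$ along a subsequence. In $D_{\mu r}$ we have $\tilde a+\frac12\X\tilde a=\sigma+o(1)$, so $\mu^{-2}I\ge cL_0>0$. By \eqref{neg}, $r=R$. Since $\beta\le C\mu^2$ and $R^{-2n-2}\le\mu^3$, \eqref{upper} gives
\[
L_0\le C\big(\mu^{2n-2}+r^{2-2n}+\mu\big).
\]
For $n=1$ this is impossible because $L_0\to\infty$. For $n\ge2$ it is impossible because the right-hand side tends to $0$. Hence $\sigma\to0$.

Now let $n\ge2$. Pass to any subsequence along which $\tilde a$ converges in $C^2$ near the origin. The limit is nonnegative and vanishes at the origin. So $\partial_t\tilde a(0)\to0$, and the quadratic Taylor term in $z$ of $\tilde a$ converges to a quadratic form $q(z)\ge0$. As $\kappa\to\Delta q$, it suffices to show that $q=0$. Suppose not.

By Taylor's formula,
\[
\tilde a=\sigma+\ell(z)+q(z)+\rho,\qquad|\rho|+|\X\rho|\le o(1)\|\xi\|^2\quad\text{in }D_{\mu r},
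\]
where $\ell$ is linear. Since $\tilde a$ is nonnegative with bounded second derivatives, $|\nabla\tilde a(0)|\le C\sqrt\sigma$. Consequently
\[
[\ell]\le C\sqrt\sigma,\qquad\mu^{-2}\beta\le C(\sigma+\mu^2r^2).
\]
By \eqref{odd}, $\mu\int\chi v^2\ell=o(\mu\sqrt\sigma)=o(\sigma+\mu^2)$. So \eqref{hom} gives
\[
\mu^{-2}I=\int\chi v^2\Big(\sigma+\frac32\mu\ell+2\mu^2q\Big)+o(\mu^2L_2)\ge c(\sigma+\mu^2L_2)>0 .
\]
Again $r=R$, and $R^{-2n-2}\le\mu^{9/2}$. Thus \eqref{upper} gives
\[
\sigma+\mu^2L_2\le C\sigma r^{2-2n}+C\mu^2\big(\mu^{2n-4}+r^{4-2n}+\mu^{1/2}\big).
\]
The first term on the right is absorbed by $\sigma$, which leaves
\[
L_2\le C\big(\mu^{2n-4}+r^{4-2n}+\mu^{1/2}\big).
\]
For $n=2$ this contradicts $L_2\to\infty$. For $n\ge3$ the right-hand side tends to $0$, which contradicts $L_2\ge c$.
\end{proof}

Proposition \ref{vanish} is all that Theorem \ref{thm1} requires. The next result is used only for the rates in Theorem \ref{thm2}.

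\begin{proposition}\label{rate}
Let $n\ge2$, and assume that $\kappa\ge0$ for large $i$. Put $e=\mu^2$ if $n=2$, $e=\mu^4|\ln\mu|$ if $n=3$, and $e=\mu^4$ if $n\ge4$. Then
\[
\sigma+\kappa\mu^2|\ln\mu|\le Ce\quad\text{if }n=2,\qquad\sigma+\kappa\mu^2\le Ce\quad\text{if }n\ge3 .
\]
\end{proposition}

\begin{proof}
Group the Taylor expansion of $\tilde a$ by homogeneous degree:
\[
\tilde a=\sigma+P_1+P_2+P_3+\rho,\qquad|\rho|+|\X\rho|+\|\xi\|\,|\gH\rho|\le C\|\xi\|^4\quad\text{in }D_1 .
\]
Here $P_1$ and $P_3$ are odd in $z$, $P_2$ is even in $z$, and $\int_{D_1}P_2$ is a positive dimensional multiple of $\kappa$.

For $0<s\le1$, the polynomial $\sigma+sP_1+s^2P_2+s^3P_3+Cs^4$ is nonnegative on $D_1$, so its $L^1(D_1)$ norm equals its integral. Equivalence of norms on polynomials of bounded degree gives
\begin{equation}\label{coef}
s^j[P_j]\le C(\sigma+\kappa s^2+s^4),\qquad j=1,2,3 .
\end{equation}
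The even part $\sigma+s^2P_2+Cs^4$ is nonnegative on $D_1$ too. Take $s=\sigma^{1/4}$, or let $s\to0$ if $\sigma=0$. By homogeneity we obtain $P_2+C\sqrt\sigma\|\xi\|^2\ge0$, and \eqref{hom} gives
\[
\mu^2\int\chi v^2P_2\ge(c\kappa-C\sqrt\sigma)\mu^2L_2 .
\]
For any fixed $\epsilon>0$, the negative term here is at most $\epsilon\sigma+C_\epsilon\mu^4L_2^2\le\epsilon\sigma+C_\epsilon e$ in size.

By \eqref{odd} and \eqref{coef} with $s=\mu$, the odd terms contribute $o(\sigma+\kappa\mu^2+\mu^4)$ to $\mu^{-2}I$. The one exception is $P_3$ when $n=2$, which contributes $O(\mu^3r)=o(e)$. The remainder contributes $O(\mu^4L_4)=O(e)$. Altogether,
\begin{equation}\label{lower}
\mu^{-2}I\ge c(\sigma+\kappa\mu^2L_2)-Ce .
\end{equation}

If $n=2$, this gives $I\ge-C\mu^4$. Since $\mu^4=o(r^{-4})$, \eqref{neg} forces $r=R$, and so $L_2\ge c|\ln\mu|$. For every $n\ge2$ it therefore suffices to prove that $\sigma+\kappa\mu^2L_2\le Ce$.

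If $r<R$, then $I<0$, and this follows from \eqref{lower}. If $r=R$, then \eqref{coef} with $s=\mu r$ gives $\mu^{-2}\beta\le C(\sigma+\kappa\mu^2r^2+\mu^4r^4)$. So \eqref{upper} becomes
\[
\mu^{-2}I\le C\big(\sigma r^{2-2n}+\kappa\mu^2r^{4-2n}\big)+C\big(\mu^{2n-2}+\mu^4r^{6-2n}+\mu^{(3n-1)/2}\big).
\]
The first group is $o(\sigma+\kappa\mu^2L_2)$ and the second is $O(e)$. Comparison with \eqref{lower} finishes the proof.
\end{proof}

\section{Proof of the Main Theorems}\label{s6}

By the maximum principle, a nonnegative solution of \eqref{eq} is either positive or identically zero. So Sections \ref{s4} and \ref{s5} apply to any unbounded sequence of such solutions.

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{int}, it is enough to bound $u$ in $D_{5/4}$. Suppose that there is no bound in terms of $n,A_0,\gamma$. Then there are potentials $a_i$ satisfying the hypotheses with the same $A_0$ and $\gamma$, corresponding solutions $u_i$, and points $\zeta_i\in D_{5/4}$ with $u_i(\zeta_i)\to\infty$.

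Lemma \ref{exist} provides a dominant sequence $\xi_i$, which lies in $D_{3/2}$ for large $i$. By Proposition \ref{vanish}, $a_i(\xi_i)\to0$, and also $\Delta a_i(\xi_i)\to0$ if $n\ge2$. In both cases this contradicts the lower bound $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Lemma \ref{exist}$(i)$ gives a dominant sequence $\xi_i'\to\bar\xi$ with $K=2$. Proposition \ref{vanish} then shows that $a(\bar\xi)=\Delta a(\bar\xi)=0$. In particular, $a_i<\varepsilon$ at both $\xi_i$ and $\xi_i'$ for large $i$, so $\Delta a_i\ge0$ at these points.

Part $(i)$ is Proposition \ref{rate} at $\xi_i'$, where $u_i(\xi_i')=\mu^{-2}$. Part $(ii)$ is Proposition \ref{rate} at $\xi_i$, which is dominant by Lemma \ref{exist}$(ii)$ and satisfies $u_i(\xi_i)^{2/n}=\mu^{-2}$.
\end{proof}

\begin{remark}\label{rem}
In Theorem \ref{thm1}$(ii)$, the constant cannot be controlled by $n$, $A_0$ and a lower bound for $\Delta a$ on $\{a=0\}\cap D_2$ alone. Such a bound ignores the places where $a$ is small but positive. Here is an example with a nonempty zero set.

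Let $\Lambda_\mu=\mu^{-n}\Lambda\circ\delta_{1/\mu}$. As $\mu\to0$, $\mu^{-n}\Lambda_\mu$ converges to $U=(2n)^{2n}\|\xi\|^{-2n}$ smoothly away from the origin. Take a smooth convex function $g$ on $\mathbb R$ that vanishes on $(-\infty,1]$ and has $g''(s)=\theta(s-\frac32)^2$ on $[\frac54,\frac74]$, with $\theta>0$. After multiplying $g$ by a small constant, we may assume $g(x_1)<U/2$ on $\overline{D_3}$. Take $\psi\in C_c^\infty(D_2\cap\{\frac54<x_1<\frac74\})$ with $\Delta\psi>0$ at $\xi^*=(\frac32,0,\dots,0)$. For small $\mu>0$ and $\tau\ge0$, set
\[
u=(1-\mu^{11})\Lambda_\mu-\mu^n\big(g(x_1)-\tau\psi\big),\qquad a=\frac{-\Delta u-u^p}{u}.
\]
Then $u$ is positive and solves \eqref{eq}. As $\mu,\tau\to0$, we have $u(0)\to\infty$ and
\[
a\to a_*:=\frac{g''(x_1)}{U-g(x_1)}\quad\text{in }C^4(\overline{D_3}).
\]
Near the origin this holds because $a$ is a multiple of $\Lambda_\mu^{2/n}$ on $\{x_1\le1\}$, with $C^4$ norm $O(\mu)$.

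Outside the support of $\tau\psi$ we have $-\Delta u\ge(1-\mu^{11})\Lambda_\mu^p>u^p$, so $a>0$ there. For each small $\tau>0$, we have $a(\xi^*)<0$ once $\mu$ is small. By continuity, there are $\tau_\mu\to0$ for which $\min_{\overline{D_3}}a=0$. The zeros of this $a$ lie in $\operatorname{supp}\psi$ and approach $\{x_1=\frac32\}$, where $\Delta a_*=2\theta/(U-g)$ is bounded below by a positive constant. So $\Delta a\ge c>0$ on $\{a=0\}$ and $\|a\|_{C^4(D_3)}$ stays bounded, while $u(0)\to\infty$.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{A} C. Afeltra, A compactness result for the CR Yamabe problem in three dimensions, arXiv:2401.00906.

\bibitem{Bony} J.-M. Bony, Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es, Ann. Inst. Fourier 19 (1969), 277--304.

\bibitem{B} S. Brendle, Blow-up phenomena for the Yamabe equation, J. Amer. Math. Soc. 21 (2008), 951--979.

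\bibitem{BM} S. Brendle, F. C. Marques, Blow-up phenomena for the Yamabe equation II, J. Differential Geom. 81 (2009), 225--250.

\bibitem{CLMR} G. Catino, Y. Y. Li, D. D. Monticelli, A. Roncoroni, A Liouville theorem in the Heisenberg group, J. Eur. Math. Soc. (2025), DOI 10.4171/JEMS/1705.

\bibitem{CL} C.-C. Chen, C.-S. Lin, Estimate of the conformal scalar curvature equation via the method of moving planes II, J. Differential Geom. 49 (1998), 115--178.

\bibitem{Cy} J. Cygan, Subadditivity of homogeneous norms on certain nilpotent Lie groups, Proc. Amer. Math. Soc. 83 (1981), 69--70.

\bibitem{D} O. Druet, Compactness for Yamabe metrics in low dimensions, Int. Math. Res. Not. (2004), 1143--1191.

\bibitem{FV} J. Flynn, J. V\'etois, Liouville-type results for the CR Yamabe equation in the Heisenberg group, arXiv:2310.14048.

\bibitem{F1} G. B. Folland, A fundamental solution for a subelliptic operator, Bull. Amer. Math. Soc. 79 (1973), 373--376.

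\bibitem{F2} G. B. Folland, Subelliptic estimates and function spaces on nilpotent Lie groups, Ark. Mat. 13 (1975), 161--207.

\bibitem{FS} G. B. Folland, E. M. Stein, Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group, Comm. Pure Appl. Math. 27 (1974), 429--522.

\bibitem{GL} N. Garofalo, E. Lanconelli, Existence and nonexistence results for semilinear equations on the Heisenberg group, Indiana Univ. Math. J. 41 (1992), 71--98.

\bibitem{JL} D. Jerison, J. M. Lee, Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem, J. Amer. Math. Soc. 1 (1988), 1--13.

\bibitem{JLX} T. Jin, Y. Y. Li, J. Xiong, The Nirenberg problem and its generalizations: a unified approach, Math. Ann. 369 (2017), 109--151.

\bibitem{KMS} M. A. Khuri, F. C. Marques, R. M. Schoen, A compactness theorem for the Yamabe problem, J. Differential Geom. 81 (2009), 143--196.

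\bibitem{Li} Jungang Li, Classification of positive entire solutions of the CR Yamabe equation on the Heisenberg group, arXiv:2608.10642.

\bibitem{LLM} Jiahuan Li, Yilu Liu, Xi-Nan Ma, preprint (2026), as cited in \cite{Li,QTZZ}.

\bibitem{LZ} Y. Y. Li, L. Zhang, Compactness of solutions to the Yamabe problem II, Calc. Var. Partial Differential Equations 24 (2005), 185--237.

\bibitem{LZhu} Y. Y. Li, M. Zhu, Yamabe type equations on three dimensional Riemannian manifolds, Commun. Contemp. Math. 1 (1999), 1--50.

\bibitem{M} F. C. Marques, A priori estimates for the Yamabe problem in the non-locally conformally flat case, J. Differential Geom. 71 (2005), 315--346.

\bibitem{NPX} M. Niu, Z. Peng, J. Xiong, Compactness of solutions to nonlocal elliptic equations, arXiv:1707.01198.

\bibitem{NTZ} M. Niu, Z. Tang, N. Zhou, Compactness of solutions to higher order elliptic equations, arXiv:2108.11615.

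\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, P. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems I, Duke Math. J. 139 (2007), 555--579.

\bibitem{QTW} J. Qiang, Z. Tang, H. Wang, The CR Nirenberg problem, Part I: Blow-up analysis and compactness, arXiv:2610.14797.

\bibitem{QTZZ} J. Qiang, Z. Tang, Y. Zhang, N. Zhou, Compactness of solutions to sub-elliptic equations with potential on the Heisenberg group, arXiv:2604.07251.

\bibitem{S} R. M. Schoen, On the number of constant scalar curvature metrics in a conformal class, in: Differential Geometry, Pitman Monogr. Surveys Pure Appl. Math. 52, Longman, 1991, 311--320.

\end{thebibliography}

\end{document}
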